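\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Main Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\init}{\operatorname{in}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\fa}{\mathfrak{a}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title[Double determinantal varieties]{Gaussian elimination and Li's double determinantal varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
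A double determinantal ideal is generated by minors of the horizontal and vertical concatenations of several generic matrices. Fieldsteel and Klein proved that these minors are a Gr\"obner basis for every diagonal term order, and that the varieties they define are irreducible, normal, arithmetically Cohen--Macaulay, and glicci. We give a short proof of all of these statements over an arbitrary field. It is a single induction, driven by one step of Gaussian elimination, and it uses only textbook commutative algebra.
\end{abstract}

\section{Introduction}

Nakajima's graded quiver varieties connect the geometry of quiver representations with Lie theory and cluster algebras. For a quiver with two vertices and $r$ parallel arrows, the affine ones have a concrete description \cite{IL}. They parametrize $r$-tuples of $m\times n$ matrices that have bounded rank both when placed side by side and when stacked. Li called them \emph{double determinantal varieties} and conjectured that they share the good properties of the classical determinantal varieties, which are the case $r=1$.

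In the classical case, normality and the Cohen--Macaulay property go back to Hochster and Eagon \cite{HE71}. They were extended to mixed ladders by Gonciulea and Miller \cite{GM00}. Gorla \cite{Gor07} proved that mixed ladder determinantal varieties are glicci by removing one corner of the ladder at a time, and Gorla, Migliore, and Nagel \cite{GMN13} showed that such inductions also produce Gr\"obner bases. Fieldsteel and Klein \cite{FK20} adapted the method to two overlapping ladders and settled Li's conjecture. The purpose of this paper is to give a short proof of their theorem.

\begin{maintheorem}
Let $J\subseteq R$ be a double determinantal ideal over any field. For every diagonal term order, the minors defining $J$ are a Gr\"obner basis. The ring $R/J$ is a normal Cohen--Macaulay domain, and $J$ is glicci.
\end{maintheorem}

Parts of the theorem have other proofs. Conca, De Negri, and Stojanac \cite{CDS20} treated the case of two matrices. For the larger class of bipartite determinantal ideals, Illian and Li \cite{IL} obtained the Gr\"obner basis for lexicographic orders by analyzing $S$-pairs. Li \cite{Li} then deduced primality, using a smooth variety that maps onto the given one, and the Cohen--Macaulay property, using a lattice path model of the Stanley--Reisner complex.

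We keep the outline of \cite{Gor07,GMN13,FK20}: removing a corner variable $y$ from an ideal $J$ produces two ideals $N\subseteq I$ in fewer variables, and one needs an isomorphism $(I/N)(-1)\cong J/N$. In \cite{FK20} this isomorphism is built from the division algorithm, and normality is treated separately by a dimension formula and the Jacobian criterion. We instead carry primality and normality through the induction. The isomorphism is then multiplication by $y-\varphi$, where $\varphi$ is the value that the rank conditions force on $y$. The two concatenations force the same value because matrix multiplication is associative. Pivoting on $y$ in all of the matrices at once identifies $J$ with $I$ away from $y=0$, and this supplies the remaining information. No earlier result on determinantal ideals or on liaison is assumed.

Several ingredients have precedents, although we prove what we use. The pair $N\subseteq I$ is that of a geometric vertex decomposition \cite{KMY09}, and Klein and Rajchgot \cite{KR21} expressed the associated isomorphism as multiplication by a fraction. Knutson \cite{Knu07} used such decompositions to prove inductively that Schubert varieties are normal and Cohen--Macaulay. Our comparison of Hilbert functions is that of \cite[Lemma 1.12]{GMN13}, and our pair of links is the one in \cite{KMM+01} and \cite[Theorem 3.5]{Har07}. For one matrix, inverting an entry and pivoting is classical \cite[Proposition 2.4]{BV88}; it is also the basic step of Cauchon's algorithm \cite{Cau03}. The inequality that couples our two rank functions plays a role like that of the straightness condition in \cite{Li}.

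Section \ref{prelim} fixes definitions. Section \ref{onevariable} proves a lemma on adjoining one variable, which makes no reference to determinants. Section \ref{general} sets up the induction and proves the Main Theorem.

\section{Preliminaries}\label{prelim}

Throughout, $K$ is an arbitrary field and polynomial rings are standard graded. We write $I_k(Z)$ for the ideal of $k$-minors of a matrix $Z$. Thus $I_0(Z)=(1)$, and $I_k(Z)=0$ if $Z$ has fewer than $k$ rows or columns. These ideals are unchanged by invertible row and column operations.

\begin{definition}
Fix $r,m,n,s,t\geq1$. Let $X_q=(x^q_{i,j})$, for $1\leq q\leq r$, be $m\times n$ matrices of distinct variables, let $R$ be the polynomial ring over $K$ in their entries, and put
\[
H=\begin{pmatrix}X_1&\cdots&X_r\end{pmatrix},\qquad
V=\begin{pmatrix}X_1\\ \vdots\\ X_r\end{pmatrix}.
\]
The ideal $J=I_s(H)+I_t(V)$ is a \emph{double determinantal ideal}. A term order is \emph{diagonal} if the leading term of each minor of $H$ or $V$ is its \emph{diagonal}, that is, the product of its main diagonal entries.
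\end{definition}

\begin{definition}
Two proper homogeneous ideals $I,I'$ of a polynomial ring $S$ are \emph{directly $G$-linked} if there is a homogeneous ideal $G\subseteq I\cap I'$ such that $S/G$ is Gorenstein, $G:I=I'$, and $G:I'=I$. An ideal is \emph{glicci} if a finite chain of direct $G$-links joins it to a complete intersection (possibly the zero ideal).
\end{definition}

The associated primes of $I$ and $I'$ are among those of $G$. All ideals in a chain are therefore unmixed of the same height, and they are saturated as soon as one of them defines a nonempty projective scheme. So this is the usual notion for subschemes of projective space. If $N\subseteq S$ is glicci and $y$ is a new variable, then $NS[y]$ and $NS[y]+(y)$ are glicci: apply the same operation to every ideal involved in the chain.

Besides basic dimension theory, we use three standard facts.
\begin{enumerate}
\item \emph{The depth lemma} \cite[Proposition 1.2.9]{BH98}. For an exact sequence $0\to U'\to U\to U''\to0$ of finitely generated graded modules,
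\begin{align*}
\depth U'&\geq\min\{\depth U,\ \depth U''+1\},\\
\depth U''&\geq\min\{\depth U,\ \depth U'-1\}.
\end{align*}
\item \emph{Serre's criterion} \cite[Theorem 2.2.22]{BH98}. A Cohen--Macaulay ring is normal if its localizations at primes of height at most one are normal.
\item \emph{Canonical ideals} \cite[Proposition 3.3.18 and Section 3.6]{BH98}. Let $T$ be a standard graded Cohen--Macaulay domain over $K$. Some homogeneous ideal of $T$ is isomorphic, up to a shift, to the canonical module. If $\omega$ is any proper ideal of this kind, then $T/\omega$ is Gorenstein of dimension $\dim T-1$.
\end{enumerate}

\section{The case of one new variable}\label{onevariable}

The following lemma carries the ring-theoretic properties and the liaison class through one step of the induction.

\begin{lemma}\label{key}
Let $S$ be a polynomial ring over $K$, and let $R=S[y]$. Let $N\subsetneq I\subsetneq S$ be homogeneous ideals such that $A=S/N$ and $S/I$ are normal Cohen--Macaulay domains, and put $\fa=I/N$. Let $J\supseteq NR$ be a homogeneous ideal of $R$. Suppose that
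\begin{enumerate}
\item[(a)] $J/NR=(y-\varphi)\fa[y]$ for some nonzero $\varphi$ in the fraction field of $A$ that is homogeneous of degree one, and
\item[(b)] $(R/J)_y\cong(S/I)[y,y^{-1}]$ as $K$-algebras.
\end{enumerate}
Then $R/J$ is a normal Cohen--Macaulay domain, and $J$ is $G$-linked to $IR$ in two steps.
\end{lemma}

\begin{proof}
Put $B=R/J$ and $e=\dim A$. By (a), we have $\varphi\fa\subseteq A$, and for every nonzero $g\in\fa$,
\begin{equation}\label{chart}
B_g=A_g[y]/(y-\varphi)\cong A_g.
\end{equation}
Since $\varphi\neq0$, the ring $B_{gy}\cong A_g[\varphi^{-1}]$ is a domain of dimension $e$. By (b), $B_y$ is an affine domain. It follows that $g\neq0$ in $B_y$, that $\dim B_y=e$, and that $\dim S/I=e-1$.

The rings $A[y]$ and $A[y]/\fa[y]$ are thus Cohen--Macaulay of dimensions $e+1$ and $e$. By the depth lemma, $\fa[y]$ has depth $e+1$, and so does the isomorphic module $J/NR$. A second application gives $\depth B\geq e$. As $B$ is a proper quotient of the domain $A[y]$, it is Cohen--Macaulay of dimension $e$.

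By (b) and \eqref{chart}, $B$ is normal at every prime that does not contain $yB+\fa B$. By (a), we have $B/\fa B=D[y]$ with $D=A/(\fa+\varphi\fa)$. The ring $D[y,y^{-1}]=B_y/\fa B_y$ is a proper quotient of the $e$-dimensional domain $B_y$. Hence $D=B/(yB+\fa B)$ has dimension at most $e-2$, and the primes containing $yB+\fa B$ have height at least two. By Serre's criterion, $B$ is normal. It is graded with $B_0=K$, so it is a domain.

Finally, let $\omega$ be a canonical ideal of $A[y]$. After multiplying it by $yg$, for a nonzero form $g\in\fa$, we may assume that $\omega\subsetneq\fa[y]$. Then $(y-\varphi)\omega$ is a canonical ideal contained in $J/NR$. The preimages $G\subsetneq IR$ and $G'\subseteq J$ of these two ideals define Gorenstein rings of dimension $e$. In the domain $A[y]$ we have
\[
\omega:\fa[y]=(y-\varphi)\omega:(y-\varphi)\fa[y],
\]
so $G:IR$ and $G':J$ are the same proper ideal $Q$. The prime $J$ is minimal over $G'$, so $J=G':f$ for some $f\in R$. Then $f\in Q$, and $J\subseteq G':Q\subseteq G':f=J$. In the same way, $G:Q=IR$. Thus both $J$ and $IR$ are directly $G$-linked to $Q$.
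\end{proof}

\section{The general case}\label{general}

We prove the Main Theorem for a larger family of ideals, given by rank conditions along a lattice path in one of the matrices $X_q$. The induction removes the entries of $X_q$ one corner at a time and then passes to $X_{q-1}$.

Fix $q$. For $p=(i,j)$ with $0\leq i\leq m$ and $0\leq j\leq n$, let $H_p$ be the northwest $i\times((q-1)n+j)$ submatrix of $H$, and let $V_p$ be the northwest $((q-1)m+i)\times j$ submatrix of $V$. When $i,j\geq1$, both have $x^q_{i,j}$ as their southeast entry.

\begin{definition}\label{border}
A \emph{border} $\Gamma$ in $X_q$ consists of a lattice path $\pi$ from $(m,0)$ to $(0,n)$, with \emph{east} steps $(i,j-1)\to(i,j)$ and \emph{north} steps $(i,j)\to(i-1,j)$, together with two functions $h,v$ from the points of $\pi$ to $\mathbb{Z}_{\geq0}$ whose increments satisfy
\begin{equation}\label{steps}
\begin{aligned}
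0&\leq\Delta h\leq\Delta v\leq1&&\text{on each east step,}\\
-1&\leq\Delta h\leq\Delta v\leq0&&\text{on each north step.}
\end{aligned}
\end{equation}
Let $R_\Gamma$ be the polynomial ring in the entries of the matrices $H_p$ and $V_p$ for $p\in\pi$. The \emph{generators at $p$} are the $(h(p)+1)$-minors of $H_p$ and the $(v(p)+1)$-minors of $V_p$. Let $J_\Gamma\subseteq R_\Gamma$ be the ideal generated by these minors for all $p\in\pi$, and let $M_\Gamma\subseteq R_\Gamma$ be the ideal generated by their diagonals.
\end{definition}

The definition is symmetric under transposing every $X_\ell$, which reverses $\pi$ and exchanges $H$ with $V$ and $h$ with $v$.

\begin{theorem}\label{generalCase}
For every border $\Gamma$, the ideals $J_\Gamma$ and $M_\Gamma$ have the same Hilbert function, $R_\Gamma/J_\Gamma$ is a normal Cohen--Macaulay domain, and $J_\Gamma$ is glicci.
\end{theorem}

The proof rests on three lemmas about a single corner of $\pi$. The first shows that removing the corner leads to borders again. The other two verify hypotheses (b) and (a) of Lemma \ref{key}.

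\begin{notation}
Suppose that $\pi$ has a \emph{corner}, meaning an east step followed by a north step, say $a\to c\to b$. Write
\[
c=(i,j),\qquad a=(i,j-1),\qquad b=(i-1,j),\qquad d=(i-1,j-1).
\]
Put $y=x^q_{i,j}$, $J=J_\Gamma$, and $R=R_\Gamma=S[y]$, where $S$ is the polynomial ring in the other variables. The only point $p\in\pi$ for which $H_p$ or $V_p$ contains $y$ is $c$. Let $N\subseteq S$ be generated by the generators at the points of $\pi$ other than $c$, and put
\[
I=N+I_{h(c)}(H_d)+I_{v(c)}(V_d)\subseteq S.
\]
Let $M_N,M_I\subseteq S$ be generated by the diagonals of the minors just used to define $N$ and $I$. If $h(c)=0$ or $v(c)=0$, then $I=M_I=S$.

Write the northwest $i\times j$ submatrix of $X_q$ and the matrices $H_c$ and $V_c$ as
\[
\begin{pmatrix}W&u\\ w&y\end{pmatrix},\qquad
H_c=\begin{pmatrix}H_d&u\\ \widetilde w&y\end{pmatrix},\qquad
V_c=\begin{pmatrix}V_d&\widetilde u\\ w&y\end{pmatrix}.
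\]
The last $j-1$ columns of $H_d$ and $\widetilde w$ form $W$ and $w$. The last $i-1$ rows of $V_d$ and $\widetilde u$ form $W$ and $u$.
\end{notation}

By \eqref{steps}, $h(a),h(b)\leq h(c)$ and $v(a),v(b)\leq v(c)$. So a generator at $c$ that does not involve $y$ lies in $N$, and its diagonal lies in $M_N$. The other generators at $c$ have the form $yg+f$, where $f\in S$ and $g$ runs through the $h(c)$-minors of $H_d$ and the $v(c)$-minors of $V_d$. Therefore
\begin{equation}\label{gens}
J=NR+(\text{the minors }yg+f),\qquad M_\Gamma=M_NR+yM_IR.
\end{equation}

\begin{lemma}\label{closed}
The pair $(N,M_N)$ equals $(J_{\Gamma'},M_{\Gamma'})$ for a border $\Gamma'$ in $X_q$ with $R_{\Gamma'}=S$. If $h(c),v(c)\geq1$, the same is true of $(I,M_I)$.
\end{lemma}

\begin{proof}
Replace $c$ by $d$ in $\pi$. For $N$, set $h(d)=\min\{h(a),h(b)\}$ and $v(d)=\min\{v(a),v(b)\}$, so that each generator at $d$ already occurs at $a$ or at $b$. For $I$, set $h(d)=h(c)-1$ and $v(d)=v(c)-1$.

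It remains to check \eqref{steps}. For either of $h$ and $v$, let $\epsilon\in\{0,1\}$ and $\nu\in\{-1,0\}$ be the increments on $a\to c$ and $c\to b$. The increments on the new north step $a\to d$ and the new east step $d\to b$ are $\min\{0,\epsilon+\nu\}$ and $\max\{0,\epsilon+\nu\}$ for $N$, and $\epsilon-1$ and $\nu+1$ for $I$. These lie in the required ranges. They are weakly increasing in $\epsilon$ and $\nu$, so $\Delta h\leq\Delta v$ still holds.
\end{proof}

\begin{lemma}\label{pivot}
There is a $K$-algebra automorphism $\theta$ of $R_y$ such that $\theta(NR_y)=NR_y$ and, for all $k\geq0$,
\[
\theta\bigl(I_k(H_d)R_y\bigr)=I_{k+1}(H_c)R_y,\qquad
\theta\bigl(I_k(V_d)R_y\bigr)=I_{k+1}(V_c)R_y.
\]
In particular, $\theta(IR_y)=JR_y$.
\end{lemma}

\begin{proof}
Let $E$ be the $m\times m$ matrix that subtracts $u_{i'}/y$ times row $i$ from row $i'$, for each $i'<i$. Let $F$ be the $n\times n$ matrix that subtracts $w_{j'}/y$ times column $j$ from column $j'$, for each $j'<j$. Define
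\[
\theta(X_\ell)=EX_\ell F\quad(\ell<q),\qquad \theta(W)=W-y^{-1}uw,
\]
and let $\theta$ fix the other variables. Since $\theta$ fixes $u$, $w$, and $y$, it has an inverse, obtained by adding instead of subtracting.

Let $H'$ be obtained from $H$ by replacing the block $H_d$ with $H_d-y^{-1}u\widetilde w$. For $p\in\pi\cup\{d\}$, the matrix $\theta(H_p)$ is obtained from $H'_p$ by multiplying each of the first $q-1$ blocks of $n$ columns by $F$. So $\theta(H_p)$ and $H'_p$ have the same ideals of minors.

If $p$ precedes $c$ on $\pi$, then $H_p$ meets row $i$ and lies to the left of $y$. Hence $H'_p$ arises from $H_p$ by subtracting multiples of row $i$ from the rows above it. If $p$ follows $c$, then $H_p$ meets the column of $y$ and lies above $y$. Hence $H'_p$ arises from $H_p$ by subtracting multiples of that column from the columns to its left. In both cases $\theta$ preserves $I_k(H_p)R_y$ for all $k$.

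Pivoting on $y$ reduces $H_c$ to the block diagonal matrix with blocks $H'_d$ and $y$, so $I_k(H'_d)=I_{k+1}(H_c)R_y$. The argument for $V$ is symmetric, with the roles of $E$ and $F$ exchanged.
\end{proof}

\begin{lemma}\label{value}
Suppose that $N$ is prime. Let $L$ be the fraction field of $S/N$, and put $\fa=I/N$. There is an element $\varphi\in L$, homogeneous of degree one, such that
\begin{equation}\label{mult}
J/NR=(y-\varphi)\fa[y].
\end{equation}
If $N\neq I\neq S$, then $\varphi\neq0$.
\end{lemma}

\begin{proof}
All ranks are taken over $L$. We look for $\varphi\in L$ such that substituting $y=\varphi$ gives $\rank H_c\leq h(c)$ and $\rank V_c\leq v(c)$. Call $H$ \emph{active} if $I_{h(c)}(H_d)\not\subseteq N$, and call $V$ \emph{active} if $I_{v(c)}(V_d)\not\subseteq N$.

If $H$ is not active, then applying $\theta$ gives $I_{h(c)+1}(H_c)\subseteq NR_y\cap R=NR$. So the condition on $H_c$ holds for every $\varphi$. If $H$ is active, then
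\[
h(c)\leq\rank H_d\leq\rank H_a\leq h(a)\leq h(c),
\]
so the last row of $H_a$ is $\widetilde w=\alpha H_d$ for some row vector $\alpha$ over $L$. Substituting $y=\alpha u$ makes the last row of $H_c$ equal to $\alpha H_b$, and then $\rank H_c=\rank H_b\leq h(b)\leq h(c)$.

Symmetrically, if $V$ is not active, then every $\varphi$ satisfies the condition on $V_c$. If $V$ is active, then $\widetilde u=V_d\beta$ for some column vector $\beta$, and $y=w\beta$ satisfies it. When both are active, we have $w=\alpha W$ and $u=W\beta$, so the two values agree:
\[
\alpha u=\alpha W\beta=w\beta.
\]
Thus $\varphi$ exists, and we take $\varphi=0$ if neither matrix is active. Each minor $yg+f$ in \eqref{gens} vanishes at $y=\varphi$, so it equals $(y-\varphi)g$ in $L[y]$. This proves \eqref{mult}. If some $g\notin N$, then $\varphi=-f/g$ is homogeneous of degree one.

Now suppose that $N\neq I\neq S$. Then $h(c),v(c)\geq1$, and by symmetry we may assume that $H$ is active. Choose an $h(c)$-minor $g\notin N$ of $H_d$. In particular $i\geq2$, and we let $x=x^q_{i-1,j}$ be the variable directly above $y$.

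We claim that $x\notin N$. Since $h(b)\geq\rank H_d=h(c)$, we have $\Delta h=0$ on the north step $c\to b$, and \eqref{steps} forces $\Delta v=0$ there too. So $h(b),v(b)\geq1$. Every $p\in\pi\setminus\{c\}$ for which $H_p$ or $V_p$ contains $x$ is $b$ or is reached from $b$ by east steps, so it also has $h(p),v(p)\geq1$. Thus $x$ is not one of the generators of $N$. Those generators are variables and forms of higher degree, and the claim follows.

Let $\tau$ be the automorphism of $R$ that adds row $i-1$ to row $i$ in each of $X_1,\dots,X_q$, wherever these entries belong to $R$. It acts on every $H_p$ and $V_p$ by row operations, so $\tau(J)=J$. It fixes $g$ and sends $y$ to $y+x$. If $\varphi=0$, then $yg\in J$ by \eqref{mult}, and so
\[
xg=\tau(yg)-yg\in J\cap S.
\]
But \eqref{mult} shows that $J\cap S=N$, and the prime $N$ contains neither $x$ nor $g$. Hence $\varphi\neq0$.
\end{proof}

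\begin{proof}[Proof of Theorem \ref{generalCase}]
We use induction on $q$ and, for fixed $q$, on the number of variables of $R_\Gamma$.

Suppose first that $\pi$ has no corner, so that it runs from $(m,0)$ to $(0,0)$ to $(0,n)$. If $q=1$, then $R_\Gamma=K$ and $J_\Gamma=M_\Gamma=0$. If $q>1$, define a border in $X_{q-1}$ by the path from $(m,0)$ to $(m,n)$ to $(0,n)$ and the functions
\[
h'(i,j)=h(i,0),\qquad v'(i,j)=v(0,j).
\]
Here $h'$ is constant on the east steps and $v'$ is constant on the north steps, so \eqref{steps} holds. The matrices $H_{(i,0)}$ and $V_{(0,j)}$ for $X_q$ are the matrices $H_{(i,n)}$ and $V_{(m,j)}$ for $X_{q-1}$. Hence the new border has the same ring and the same set of generators as $\Gamma$, and we are done by induction.

Suppose now that $\pi$ has a corner, and use the notation above. By Lemma \ref{closed} and induction, the theorem holds for $N$. It also holds for $I$, unless $I=M_I=S$. In particular $N$ is prime, so Lemma \ref{value} applies. By \eqref{mult} and \eqref{gens}, multiplication by $y-\varphi$ and by $y$ give graded isomorphisms
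\[
(IR/NR)(-1)\cong J/NR,\qquad (M_IR/M_NR)(-1)\cong M_\Gamma/M_NR.
\]
The Hilbert functions of $N$ and $I$ agree with those of $M_N$ and $M_I$. Therefore the Hilbert function of $J$ agrees with that of $M_\Gamma$.

For the other assertions there are three cases. If $I=N$, then $J=NR$ by \eqref{mult}. If $I=S$, then $h(c)=0$ or $v(c)=0$, so $y\in J$, and \eqref{mult} gives $J=NR+(y)$. In these two cases $J$ inherits the assertions from $N$. Otherwise, Lemmas \ref{value} and \ref{pivot} give hypotheses (a) and (b) of Lemma \ref{key}. So $R/J$ is a normal Cohen--Macaulay domain, and $J$ is $G$-linked in two steps to the glicci ideal $IR$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let $\Gamma$ be the border in $X_r$ whose path runs from $(m,0)$ to $(m,n)$ to $(0,n)$ and whose functions are the constants $h=s-1$ and $v=t-1$. Its generators are exactly the $s$-minors of $H$ and the $t$-minors of $V$, so $J_\Gamma=J$. For any diagonal term order we have $M_\Gamma\subseteq\init(J)$. By Theorem \ref{generalCase} these two ideals have the same Hilbert function, so they are equal and the minors are a Gr\"obner basis. The remaining assertions are part of Theorem \ref{generalCase}.
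\end{proof}

\begin{example}
Take $r=m=n=s=t=2$, write $X_1=(x_{ij})$ and $X_2=(y_{ij})$, and remove $y=y_{22}$. Then
\[
N=I_2\begin{pmatrix}x_{11}&x_{12}&y_{11}\\ x_{21}&x_{22}&y_{21}\end{pmatrix}
+I_2\begin{pmatrix}x_{11}&x_{12}\\ x_{21}&x_{22}\\ y_{11}&y_{12}\end{pmatrix},
\qquad I=(x_{11},x_{12},x_{21},y_{11}).
\]
Both matrices are active, with $\alpha=y_{21}/y_{11}$ and $\beta=y_{12}/y_{11}$, and $\varphi=y_{12}y_{21}/y_{11}$. The automorphism $\theta$ turns generators of $I$ into elements of $JR_y$. For instance, $\theta(x_{12})=(x_{12}y-x_{22}y_{12})/y$ comes from a minor of $H$, and $\theta(x_{21})=(x_{21}y-x_{22}y_{21})/y$ comes from a minor of $V$.
\end{example}

\begin{remark}
The inequality $\Delta h\leq\Delta v$ serves only to ensure that $\varphi\neq0$, but it cannot be dropped. With the matrices of the example, take the path $(2,0)$, $(2,1)$, $(1,1)$, $(0,1)$, $(0,2)$ in $X_2$. Let $h=1$ throughout, and let $v$ take the values $1,1,0,0,1$. Every other inequality in \eqref{steps} holds, yet the resulting ideal $(x_{11},x_{21},y_{11},x_{12}y_{21})$ is not prime.
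\end{remark}

\end{document}
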